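\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\cG{\mathcal G}
\newcommand\cH{\mathcal H}
\newcommand\cL{\mathcal L}
\newcommand\cN{\mathcal N}
\newcommand\dC{\mathbb C}
\newcommand\dR{\mathbb R}
\newcommand\fra{\mathfrak a}
\newcommand\ov{\overline}
\newcommand\AB{A_{[B]}}
\newcommand\AN{A_{\rm N}}
\newcommand\dO{\partial\Omega}
\DeclareMathOperator\dom{dom}
\DeclareMathOperator\ran{ran}

\title[Self-adjointness via quasi boundary triples]
{A short proof of a self-adjointness criterion for quasi boundary triples}
\author{Claude}
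\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This note contains a short proof of the self-adjointness criterion of Behrndt,
Langer, Lotoreichik and Rohleder for extensions defined through quasi boundary
triples. The criterion and its resolvent formula are read off from one lemma of
linear algebra, which also shows that one of the sufficient conditions is
necessary. Simpler proofs are also given for their lower bounds on the spectrum
and for their theorem on elliptic operators on domains with non-compact boundaries.
\end{abstract}

\maketitle

% *******************************************************************
\section{Introduction}
% *******************************************************************

\noindent
Boundary triples describe the extensions of a symmetric operator $S$ by boundary
conditions, and their Weyl functions carry spectral questions over to a boundary
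space; see \cite{DM91,S12}. For elliptic operators Green's identity with the usual
traces is available only on a core $T$ of $S^*$. This is the situation modelled by
the \emph{quasi boundary triples} $\{\cG,\Gamma_0,\Gamma_1\}$ of \cite{BL07}.
An operator $B$ in $\cG$ then determines the restriction
\begin{equation}\label{AB}
  \AB u=Tu,\qquad \dom\AB=\bigl\{u\in\dom T:\Gamma_0u=B\Gamma_1u\bigr\},
\end{equation}
which may fail to be self-adjoint even if $B$ is self-adjoint.

The main theorem of Behrndt, Langer, Lotoreichik and Rohleder
\cite[Theorem~2.4]{BLLR17}, together with its variant \cite[Theorem~2.6]{BLLR17}
for a real spectral point, gives conditions on $B$ and the Weyl function $M$ under
which $\AB$ is self-adjoint and a Krein-type resolvent formula holds. It has since
been extended to non-symmetric parameters \cite{BLLR18}, to factorized parameters
\cite{BS19} and to adjoint pairs \cite{B23,ABHS25}. The proofs in
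\cite{BLLR17,BS19} share one pattern. A range inclusion for $I-BM(\lambda)$ is
established at a special point, a candidate for $(\AB-\lambda)^{-1}f$ is written
down, and its boundary values are computed. Injectivity and the range inclusion
are then proved again, by other arguments, for general $\lambda$. The treatment of
adjoint pairs likewise passes through a Birman--Schwinger principle and a formula
for the solution; see the account in \cite[Section~2.3]{ABHS25}.

Our first aim is to show that these constructions can be omitted. Let $\Lambda$ be
any linear map on $\dom T$ and suppose that $T-\lambda$ is surjective. Then
\begin{equation}\label{idea}
  T-\lambda \text{ is surjective on }\ker\Lambda
  \quad\Longleftrightarrow\quad
  \Lambda\bigl(\ker(T-\lambda)\bigr)=\ran\Lambda,
\end{equation}
because both statements say that the two kernels span $\dom T$. For
$\Lambda=\Gamma_0-B\Gamma_1$ the hypotheses of \cite{BLLR17} make both spaces on
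the right equal to $\ran\Gamma_0$, and self-adjointness follows at once. The
resolvent formula is just the projection onto one kernel along the other. The
choice $\Lambda=\Gamma_1$ handles the alternative hypothesis in \cite{BLLR17}.
Since \eqref{idea} is an equivalence, we also find that, under the remaining
hypotheses, the inclusion $B(\ran\Gamma_1)\subset\ran\Gamma_0$ is necessary for the
conclusion; see Theorem~\ref{main}.

Our second aim is to shorten the proofs of the two principal consequences of the
criterion. Theorem~\ref{lower} contains the lower bounds of
\cite[Theorem~2.8]{BLLR17}, and its proof needs no spectral decomposition of $B$.
Theorem~\ref{robin} contains the result on Robin problems in
\cite[Theorem~3.5]{BLLR17}. There the decay of the Neumann-to-Dirichlet map was
obtained by Agmon's method \cite{A62}, from a second boundary triple on
$\Omega\times\mathbb S^1$. Here it follows from one chain of inequalities on
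$\Omega$. No result of \cite{BLLR17}, or of the later papers mentioned above, is
used in our proofs.

We claim no novelty for the individual tools. Splitting a domain into the kernel
of a boundary map and a space of solutions is classical; see \cite{V52,G68}, and
\cite{Gr87,R09} for closely related abstract treatments of perturbed boundary
conditions. The passage from $\ov{M(\lambda)}$ to $M(\lambda)$ in the proof of
Theorem~\ref{main}, the operator $\ov{M(\lambda)}^{1/2}B\ov{M(\lambda)}^{1/2}$ and
the energy identity in \eqref{energy} all come from \cite{BLLR17}. Bounds on the
numerical range of $B$ are used in \cite{BLLR18}, and trace inequalities are the
usual tool of the form method; cf.\ \cite[Remark~3.8]{BLLR17}.

% *******************************************************************
\section{Quasi boundary triples, boundary conditions and \\ self-adjointness}
\label{sec2}
% *******************************************************************

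\noindent
Let $\cH$ and $\cG$ be Hilbert spaces, let $T$ be a linear operator in $\cH$, and
let $\Gamma_0,\Gamma_1:\dom T\to\cG$ be linear. Put
$A_j:=T\upharpoonright\ker\Gamma_j$ for $j=0,1$. Our standing assumptions are that
$A_0$ is self-adjoint, that $\ran\Gamma_0$ is dense in $\cG$, and that
\begin{equation}\label{green}
  (Tu,v)-(u,Tv)=(\Gamma_1u,\Gamma_0v)-(\Gamma_0u,\Gamma_1v),\qquad u,v\in\dom T.
\end{equation}
One speaks of a \emph{quasi boundary triple} for $T\subset S^*$ if, in addition,
$(\Gamma_0,\Gamma_1)^\top$ has dense range and $\ov T=S^*$ for a densely defined,
closed, symmetric operator $S$. As in \cite{B23}, the weaker density assumption
will suffice. For a quasi boundary triple every self-adjoint restriction $A$ of $T$
is an extension of $S$, since $A\subset S^*$ implies $S\subset A^*=A$.

We write $\cN_\lambda:=\ker(T-\lambda)$. The whole argument rests on the
following lemma.

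\begin{lemma}\label{key}
Let $\lambda\in\rho(A_0)$, let $\Lambda:\dom T\to\cG$ be linear, and put
$T_\Lambda:=T\upharpoonright\ker\Lambda$.
\begin{enumerate}
\item[(i)] $T_\Lambda-\lambda$ is surjective if and only if
  $\Lambda(\cN_\lambda)=\ran\Lambda$.
\item[(ii)] If $T_\Lambda-\lambda$ is bijective, then
  $\Lambda\upharpoonright\cN_\lambda$ is a bijection onto $\ran\Lambda$, and
  \begin{equation}\label{proj}
    (T_\Lambda-\lambda)^{-1}(T-\lambda)u
    =u-(\Lambda\upharpoonright\cN_\lambda)^{-1}\Lambda u,\qquad u\in\dom T.
  \end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
A linear map attains its full range on a subspace exactly when this subspace and
the kernel of the map span the domain. As $T-\lambda\supset A_0-\lambda$ has range
$\cH$, both conditions in (i) therefore mean that $\dom T=\ker\Lambda+\cN_\lambda$.
In (ii) we also have $\ker\Lambda\cap\cN_\lambda=\ker(T_\Lambda-\lambda)=\{0\}$,
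so $\Lambda$ is injective on $\cN_\lambda$. If $u=v+w$ with $v\in\ker\Lambda$ and
$w\in\cN_\lambda$, both sides of \eqref{proj} equal $v$.
\end{proof}

The case $\Lambda=\Gamma_0$ justifies the usual definition.

\begin{definition}
For $\lambda\in\rho(A_0)$ the \emph{$\gamma$-field} and the \emph{Weyl function}
are the operators $\gamma(\lambda):=(\Gamma_0\upharpoonright\cN_\lambda)^{-1}$ and
$M(\lambda):=\Gamma_1\gamma(\lambda)$, both with domain $\ran\Gamma_0$.
\end{definition}

Inserting $v=\gamma(\ov\lambda)\varphi$ in \eqref{green}, first with
$u\in\dom A_0$ and then with $u\in\cN_\lambda$, gives the well-known relations
\begin{equation}\label{adj}
  \gamma(\ov\lambda)^*=\Gamma_1(A_0-\lambda)^{-1}
  \qquad\text{and}\qquad M(\lambda)\subset M(\ov\lambda)^*.
\end{equation}
In particular, $M(\lambda)$ is closable.

In the next theorem $\lambda_\pm\in\rho(A_0)$ are two points such that either
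$\lambda_\pm\in\dC^\pm$ or $\lambda_+=\lambda_-\in\dR$. We use the classical fact
that a symmetric operator $A$, whose domain need not be assumed dense, is
self-adjoint with $\lambda_\pm\in\rho(A)$ if and only if $A-\lambda_\pm$ are
surjective; see, e.g.\ \cite[Chapter~3]{S12}.

\begin{theorem}\label{main}
Let $B$ be a linear operator in $\cG$ with the following properties:
\begin{enumerate}
\item[(i)] $B$ is symmetric;
\item[(ii)] $I-B\ov{M(\lambda_\pm)}$ is surjective;
\item[(iii)] $B\bigl(\ran\ov{M(\lambda_\pm)}\cap\dom B\bigr)\subset\ran\Gamma_0$;
\item[(iv)] $\ran\Gamma_1\subset\dom B$.
\end{enumerate}
Then $\AB$ is self-adjoint with $\lambda_\pm\in\rho(\AB)$ if and only if
\begin{equation}\label{incl}
  B(\ran\Gamma_1)\subset\ran\Gamma_0.
\end{equation}
In this case, for all $\lambda\in\rho(\AB)\cap\rho(A_0)$,
\begin{equation}\label{krein}
  (\AB-\lambda)^{-1}=(A_0-\lambda)^{-1}
  +\gamma(\lambda)\bigl(I-BM(\lambda)\bigr)^{-1}B\gamma(\ov\lambda)^*.
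\end{equation}
Moreover, \eqref{incl} holds whenever $\lambda_+\in\rho(A_1)$; in particular, it
holds if $A_1$ is self-adjoint and $\lambda_+\in\dC^+$.
\end{theorem}

Since $1\in\rho(B\ov{M(\lambda_\pm)})$ implies (ii), non-real $\lambda_\pm$ give
\cite[Theorem~2.4]{BLLR17} and real $\lambda_\pm$ give \cite[Theorem~2.6]{BLLR17},
each with both alternatives of its condition~(v). For bounded self-adjoint $B$,
conditions (i) and (iv) are automatic, and one obtains
\cite[Corollaries~2.5 and~2.7]{BLLR17}.

\begin{proof}
By (iv) the map $\Lambda:=\Gamma_0-B\Gamma_1$ is defined on $\dom T$, and
\[
  \AB=T_\Lambda,\qquad \Lambda\gamma(\lambda)=I-BM(\lambda),\quad\lambda\in\rho(A_0).
\]
On $\ker\Lambda$ the right-hand side of \eqref{green} equals
$(\Gamma_1u,B\Gamma_1v)-(B\Gamma_1u,\Gamma_1v)=0$, so $\AB$ is symmetric.

Let $\lambda=\lambda_\pm$. By (iii), a vector $\varphi-B\ov{M(\lambda)}\varphi$ lies
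in $\ran\Gamma_0=\dom M(\lambda)$ exactly when $\varphi$ does. Hence (ii) gives
\[
  \Lambda(\cN_\lambda)=\ran\bigl(I-BM(\lambda)\bigr)=\ran\Gamma_0.
\]
By Lemma~\ref{key}\,(i), $\AB-\lambda$ is therefore surjective if and only if
$\ran(\Gamma_0-B\Gamma_1)\subset\ran\Gamma_0$, which is \eqref{incl}. This proves
the equivalence.

Formula \eqref{krein} is \eqref{proj} for $u=(A_0-\lambda)^{-1}f$, since
$\Lambda u=-B\gamma(\ov\lambda)^*f$ by \eqref{adj} and
$(\Lambda\upharpoonright\cN_\lambda)^{-1}=\gamma(\lambda)(I-BM(\lambda))^{-1}$.

Finally, if $\lambda_+\in\rho(A_1)$, then Lemma~\ref{key}\,(i) for the map
$\Gamma_1$ gives $\ran\Gamma_1=\ran M(\lambda_+)$, and \eqref{incl} follows from
(iii) and (iv).
\end{proof}

We turn to lower bounds. The statement involves $\ov{M(\lambda)}^{1/2}$, whose
existence is ensured by the following known lemma; cf.\ \cite[Lemma~2.3]{BLLR17}.

\begin{lemma}\label{pos}
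If $M(\lambda)$ is bounded for one $\lambda\in\rho(A_0)$, it is bounded for all of
them. If, in addition, $A_0$ is bounded from below and $\|\ov{M(\lambda)}\|\to0$ as
$\lambda\to-\infty$, then $\ov{M(\lambda)}\ge0$ for $\lambda<\min\sigma(A_0)$.
\end{lemma}

\begin{proof}
Let $\lambda,\eta\in\rho(A_0)$. Take $\Lambda=\Gamma_0$ and
$u=\gamma(\eta)\varphi$ in \eqref{proj}, and then apply $\Gamma_1$. This gives
\begin{align*}
  \gamma(\lambda)&=\bigl(I+(\lambda-\eta)(A_0-\lambda)^{-1}\bigr)\gamma(\eta),\\
  M(\lambda)&=M(\eta)+(\lambda-\eta)\gamma(\ov\lambda)^*\gamma(\eta).
\end{align*}
By \eqref{adj} the adjoints of the $\gamma$-field are everywhere defined. Hence they
and the $\gamma$-field are bounded, and the first claim follows. For
$\eta<\lambda<\min\sigma(A_0)$ we have $(A_0-\lambda)^{-1}\ge0$, and so
\[
  (M(\lambda)\varphi,\varphi)-(M(\eta)\varphi,\varphi)
  =(\lambda-\eta)\bigl(\gamma(\eta)\varphi,\gamma(\lambda)\varphi\bigr)\ge0 .
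\]
Now let $\eta\to-\infty$.
\end{proof}

In the next theorem $B$ need only be symmetric. For self-adjoint $B$ that is bounded
from above one may take $b=\|B_+\|$, the norm of the positive part of $B$, and this
gives \cite[Theorem~2.8]{BLLR17}.

\begin{theorem}\label{lower}
Suppose that $A_0$ is bounded from below, put $\sigma_0:=\min\sigma(A_0)$, and
suppose that $M(\lambda)$ is bounded for some $\lambda\in\rho(A_0)$. Let $B$ be a
symmetric operator in $\cG$ such that $(B\varphi,\varphi)\le b\|\varphi\|^2$ on
$\dom B$ for some $b\ge0$, and assume the following:
\begin{enumerate}
\item[(i)] $\|\ov{M(\lambda)}\|\to0$ as $\lambda\to-\infty$;
\item[(ii)] $\ran\ov{M(\lambda)}^{1/2}\subset\dom B$ for $\lambda<\sigma_0$;
\item[(iii)] $B\bigl(\ran\ov{M(\lambda)}\bigr)\subset\ran\Gamma_0$ for $\lambda<\sigma_0$;
\item[(iv)] $\ran\Gamma_1\subset\dom B$;
\item[(v)] \eqref{incl} holds, or $A_1$ is self-adjoint and bounded from below.
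\end{enumerate}
Then $\AB$ is self-adjoint and bounded from below, \eqref{krein} holds on
$\rho(\AB)\cap\rho(A_0)$, and
\[
  \Sigma:=\bigl\{\lambda<\sigma_0: b\,\|\ov{M(\lambda)}\|<1\bigr\}\subset\rho(\AB).
\]
In particular, one has the following bounds.
\begin{enumerate}
\item[(a)] If $B\le0$, then $\min\sigma(\AB)\ge\sigma_0$.
\item[(b)] If $\|\ov{M(\lambda)}\|\le C(\mu-\lambda)^{-\alpha}$ for all
  $\lambda<\mu$, where $\mu\le\sigma_0$ and $\alpha>0$, then
  $\min\sigma(\AB)\ge\mu-(Cb)^{1/\alpha}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\lambda\in\Sigma$ and $R:=\ov{M(\lambda)}^{1/2}$. By (ii) the symmetric operator
$RBR$ is everywhere defined, hence bounded, and $RBR\le b\|R\|^2<1$. Thus $I-RBR$
is invertible. Given $\psi\in\cG$, we follow the familiar formula relating
$(I-XY)^{-1}$ to $(I-YX)^{-1}$ and put
\[
  x:=(I-RBR)^{-1}R\psi,\qquad \varphi:=\psi+BRx .
\]
Then $R\varphi=x$, and so $\varphi-BR^2\varphi=\psi$. Hence conditions (i)--(iv) of
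Theorem~\ref{main} hold with $\lambda_\pm=\lambda$, for every $\lambda\in\Sigma$.

By (i), $\Sigma$ contains a half-line $(-\infty,\lambda_0)$. In the second case of
(v) it therefore meets $\rho(A_1)$, and the last assertion of Theorem~\ref{main}
gives \eqref{incl}. So \eqref{incl}, which does not involve $\lambda$, holds in both
cases. Theorem~\ref{main} now yields self-adjointness, \eqref{krein} and
$\Sigma\subset\rho(\AB)$; in particular, $\AB$ is bounded from below. For (a) take
$b=0$. In (b), $\Sigma$ contains every $\lambda<\mu-(Cb)^{1/\alpha}$.
\end{proof}

% *******************************************************************
\section{Robin problems on domains with non-compact boundaries}
\label{sec3}
% *******************************************************************

\noindent
We work in the setting of \cite[Section~3]{BLLR17}. The domain $\Omega\subset\dR^n$
is smooth and uniformly regular in the sense of \cite[page~72]{F67}. In particular,
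$\dO$ is flattened by charts $\Phi_j$ onto the upper half of the unit ball. Their
domains have bounded overlap, the derivatives of $\Phi_j$ and $\Phi_j^{-1}$ are
bounded uniformly in $j$, and the preimages of the ball of radius $1/2$ cover $\dO$.
Let
\[
  \cL=-\sum_{j,k=1}^n\partial_j a_{jk}\partial_k+a,
\]
where $a\in L^\infty(\Omega)$ is real and the functions
$a_{jk}=\ov{a_{kj}}\in C^\infty(\ov\Omega)$ are bounded, with bounded and uniformly
continuous derivatives. Uniform ellipticity means that, for some $E>0$,
\[
  \sum_{j,k=1}^n a_{jk}(x)\xi_k\ov{\xi_j}\ge E|\xi|^2,
  \qquad x\in\ov\Omega,\ \xi\in\dC^n .
\]
(In \cite{BLLR17} this is written for real $\xi$, which is equivalent for real
coefficients. The proof of Proposition~3.2\,(iii) there uses it for complex $\xi$.)
The form
\[
  \fra[u,v]:=\sum_{j,k=1}^n(a_{jk}\partial_ku,\partial_jv)+(au,v),
  \qquad u,v\in H^1(\Omega),
\]
is then closed and bounded from below; we write $\fra[u]:=\fra[u,u]$. With the outer
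unit normal $\nu$ we set $\cH=L^2(\Omega)$, $\cG=L^2(\dO)$ and
\[
  Tu=\cL u,\qquad \Gamma_0u=\sum_{j,k=1}^n a_{jk}\nu_j\partial_ku\big|_{\dO},
  \qquad \Gamma_1u=u|_{\dO},\qquad u\in\dom T=H^2(\Omega).
\]
Norms without a subscript are $L^2$-norms. Three classical facts are taken from the
literature.
\begin{enumerate}
\item[(F1)] The trace is bounded from $H^1(\Omega)$ to $H^{1/2}(\dO)$, one has
  $\ran\Gamma_0=H^{1/2}(\dO)$ and $\ran\Gamma_1=H^{3/2}(\dO)$, and
  $(\cL u,v)=\fra[u,v]-(\Gamma_0u,v|_{\dO})$ for $u\in H^2(\Omega)$ and
  $v\in H^1(\Omega)$; see \cite[Sections~3 and~4]{F67}.
\item[(F2)] The Neumann operator $\AN:=T\upharpoonright\ker\Gamma_0$ is
  self-adjoint; see \cite[Theorems~7.1 and~7.2]{B65}.
\item[(F3)] The spaces $H^s(\dO)$, $|s|\le3/2$, form a complex interpolation scale
  with dense embeddings, and $H^{-s}(\dO)$ is dual to $H^s(\dO)$ in the
  $L^2$-pairing; see \cite[Chapter~7]{T92}.
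\end{enumerate}
By (F1) and (F2) the standing assumptions of Section~\ref{sec2} hold, $A_0=\AN$ is
the operator associated with $\fra$, and $M$ is the Neumann-to-Dirichlet map. Put
$\sigma_0:=\min\sigma(\AN)$.

We also need the standard inequality
\begin{equation}\label{trace}
  \|u|_{\dO}\|^2\le c\,\|u\|\,\|u\|_{H^1(\Omega)},\qquad u\in H^1(\Omega).
\end{equation}
On the half-space it follows from
$\|w(\cdot,0)\|^2=-2\operatorname{Re}(\partial_nw,w)$. For $\Omega$, apply this to
$w=\chi\cdot(u\circ\Phi_j^{-1})$, where $\chi$ is a fixed cut-off function in the
unit ball that equals $1$ on the ball of radius $1/2$. Then sum over $j$, using the
Cauchy--Schwarz inequality and the bounded overlap.

\begin{proposition}\label{ntd}
For $\lambda<\sigma_0$ the operator $M(\lambda)$ is bounded and non-negative, and
the following statements hold:
\begin{enumerate}
\item[(i)] $C_\mu:=\sup_{\lambda<\mu}(\mu-\lambda)^{1/2}\|\ov{M(\lambda)}\|$ is finite
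  for every $\mu<\sigma_0$;
\item[(ii)] $\ran\ov{M(\lambda)}^{1/2}\subset H^{1/2}(\dO)$;
\item[(iii)] $\ran\ov{M(\lambda)}\subset H^1(\dO)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\lambda<\mu<\sigma_0$. The quantity $\fra[u]-\mu\|u\|^2$ dominates both
$(\sigma_0-\mu)\|u\|^2$ and $E\|\nabla u\|^2-\|a-\mu\|_\infty\|u\|^2$. Taking a
convex combination, we see that it dominates $\kappa\|u\|_{H^1(\Omega)}^2$ for some
$\kappa=\kappa(\mu)>0$. For $\varphi\in H^{1/2}(\dO)$ and
$u=\gamma(\lambda)\varphi$, (F1) and \eqref{trace} now give
\begin{equation}\label{energy}
\begin{split}
  (M(\lambda)\varphi,\varphi)=\fra[u]-\lambda\|u\|^2
  &\ge\kappa\|u\|_{H^1(\Omega)}^2+(\mu-\lambda)\|u\|^2\\
  &\ge\frac2c\sqrt{\kappa(\mu-\lambda)}\,\|M(\lambda)\varphi\|^2 .
\end{split}
\end{equation}
Hence $M(\lambda)\ge0$, and the Cauchy--Schwarz inequality on the left shows that
$M(\lambda)$ is bounded and $C_\mu\le c/(2\sqrt\kappa)$. This proves (i).

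(ii) Let $R=\ov{M(\lambda)}^{1/2}$ and $x=R\varphi$. By (F1) and the first line of
\eqref{energy},
\[
  \|Rx\|_{H^{1/2}(\dO)}=\|u|_{\dO}\|_{H^{1/2}(\dO)}
  \le c'\|u\|_{H^1(\Omega)}\le c'\kappa^{-1/2}\|x\| .
\]
Such vectors $x$ are dense in $(\ker R)^\perp$, so $\ran R\subset H^{1/2}(\dO)$.

(iii) We argue by duality and interpolation; cf.\ \cite[Lemma~4.4]{BLL13}. By the
closed graph theorem, $M(\lambda)$ is bounded from $H^{1/2}(\dO)$ to $H^{3/2}(\dO)$.
Being symmetric, it extends by duality to a bounded map from $H^{-3/2}(\dO)$ to
$H^{-1/2}(\dO)$. Interpolation with parameter $1/4$ shows that this extension is
bounded from $L^2(\dO)$ to $H^1(\dO)$. By density it agrees with $\ov{M(\lambda)}$
on $L^2(\dO)$.
\end{proof}

\begin{theorem}\label{robin}
Let $B$ be a symmetric operator in $L^2(\dO)$ such that
$(B\varphi,\varphi)\le b\|\varphi\|^2$ on $\dom B$ for some $b\ge0$. Suppose that
$H^{1/2}(\dO)\subset\dom B$ and that $B$ maps $H^1(\dO)$ into $H^{1/2}(\dO)$. Then
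the realization $\AB$ of $\cL$ on $\{u\in H^2(\Omega):\Gamma_0u=B(u|_{\dO})\}$ is
self-adjoint in $L^2(\Omega)$, formula \eqref{krein} holds with $A_0=\AN$ on
$\rho(\AB)\cap\rho(\AN)$, and
\[
  \min\sigma(\AB)\ge\mu-(C_\mu b)^2\qquad\text{for all }\mu<\sigma_0 .
\]
If $B\le0$, then $\min\sigma(\AB)\ge\sigma_0$.
\end{theorem}

\begin{proof}
Conditions (i)--(iii) of Theorem~\ref{lower} follow from the corresponding items of
Proposition~\ref{ntd}. Conditions (iv) and (v) hold because
$\ran\Gamma_1\subset H^1(\dO)$ and $\ran\Gamma_0=H^{1/2}(\dO)$. Apply that theorem
with $\alpha=1/2$ and $C=C_\mu$.
\end{proof}

\begin{remark}
For self-adjoint $B$ and $b=\|B_+\|$ we recover \cite[Theorem~3.5]{BLLR17}. Nothing
is lost in the constant: $C_\mu$ is the least $C$ such that
$\|\ov{M(\lambda)}\|\le C(\mu-\lambda)^{-1/2}$ for all $\lambda<\mu$, and the
constant used there is one such $C$.
\end{remark}

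% *******************************************************************
\end{document}
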